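\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SF}{sf}

\newcommand{\frs}{\mathfrak{s}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\HMbar}{\overline{\mathrm{HM}}}
\newcommand{\HPbar}{\overline{\mathrm{HP}}}

\begin{document}

\title[$U$--cyclic elements from the universal cover]{A short proof of the existence of $U$--cyclic elements in monopole Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cristofaro-Gardiner, Pomerleano, Prasad and Zhang showed that the bar-version of monopole Floer cohomology, for a non-torsion spin-c structure and a balanced perturbation, contains a non-zero class fixed by a power of $U$. Both of their proofs depend on a separate non-vanishing theorem. We obtain the non-vanishing and the fixed class together, over any coefficient ring, from one short induction. On the universal cover of the torus of reducible solutions the Floer homology is $\ZZ[U,U^{-1}]$, and we return to the torus by dividing out one deck transformation at a time. The argument uses no spectral sequence, no triple cup product and no Heegaard Floer homology.
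\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected oriented three-manifold $Y$ and a spin-c structure $\frs$ whose first Chern class is not torsion. Write $b=b_1(Y)$, and define the integer $N\ge 1$ by
\[
\{\langle a\cup c_1(\frs),[Y]\rangle : a\in H^1(Y;\ZZ)\}=2N\ZZ .
\]
This note concerns the groups $\HMbar_*(Y,\frs,c_b;R)$ and $\HMbar^*(Y,\frs,c_b;R)$ that Kronheimer and Mrowka \cite[Section 30]{KM} build from the reducible solutions of the Seiberg--Witten equations with a balanced perturbation. Both carry an operator $U$, and a class $\sigma$ is called \emph{$U$--cyclic} when $U^k\sigma=\sigma$ for some $k\ge1$.

The interest in such classes comes from surface dynamics. Let $\phi$ be an area-preserving diffeomorphism of a closed surface of genus $g$, with mapping torus $M_\phi$. For a monotone class $\Gamma\in H_1(M_\phi)$ of degree above $\max\{2g-2,0\}$, Lee and Taubes \cite{LT} identify the periodic Floer homology $\HPbar_*(\phi,\Gamma)$, as a $U$--module, with $\HMbar^{-*}(M_\phi,\frs_\Gamma,c_b)$ for a non-torsion spin-c structure $\frs_\Gamma$. Edtmair and Hutchings \cite{EH} proved quantitative closing lemmas for rational Hamiltonian isotopy classes with the \emph{$U$--cycle property}, which asks for non-zero $U$--cyclic elements in classes $\Gamma$ of arbitrarily high degree.

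We give a new proof of the following theorem of Cristofaro-Gardiner, Pomerleano, Prasad and Zhang \cite[Theorem 1]{CPPZ}.

\begin{thm}\label{thm_main}
Let $R$ be any non-zero coefficient ring, and let $M$ be either $\HMbar_*(Y,\frs,c_b;R)$ or $\HMbar^*(Y,\frs,c_b;R)$. Then $M\ne0$, and $U^N-1$ is nilpotent on $M$. In particular, $M$ contains a class $\sigma\neq0$ with $U^N\sigma=\sigma$.
\end{thm}

Rational isotopy classes have monotone classes of unbounded degree. So, just as in \cite[Corollary 2]{CPPZ}, the Lee--Taubes isomorphism yields:

\begin{cor}
Every rational Hamiltonian isotopy class on a closed surface has the $U$--cycle property.
\end{cor}

The earlier proofs treat the two assertions of Theorem~\ref{thm_main} separately. Non-vanishing is imported from Cristofaro-Gardiner, Prasad and Zhang \cite[Theorem 4.1]{CPZ}, who apply a cube-root-of-unity count to Kronheimer and Mrowka's calculation of $\HMbar$ in characteristic zero. Nilpotence is then proved in \cite{CPPZ} in two ways. One goes through the isomorphism with Heegaard Floer homology \cite{KLT}. The other follows $U$ through the spectral sequence of the model complex of \cite[Theorem 35.1.6]{KM}, a model obtained by determining the homotopy class of the family of Dirac operators and deforming that family to one pulled back from $\mathrm{U}(2)$.

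We use none of these results. We start from the description of the Floer complex by gradient lines on a torus, which also underlies the direct proof in \cite{CPPZ}, and lift it to the universal cover $\RR^b$. Because $\RR^b$ is contractible, the homology there is $\ZZ[U,U^{-1}]$. Dividing by one well-chosen deck transformation gives $\ZZ[U]/(U^N-1)$. Each of the remaining $b-1$ quotients is the mapping cone of a map that is nilpotent on homology. Such a cone cannot be acyclic, since a nilpotent endomorphism of a non-zero group is not invertible.

\begin{rmk}
The ingredients have precedents. The calculation on the universal cover is the monopole counterpart of Ozsv\'ath and Szab\'o's calculation of $\mathrm{HF}^\infty$ with totally twisted coefficients \cite[Theorem 10.12]{OS1}. The idea of using the twisted group to control $1-U^N$ is also theirs \cite[Lemma 2.3]{OS2}. Lin and Miller Eismeier \cite{LME} compute $\HMbar$ with general local coefficients, by much heavier methods. The exact sequence that we iterate is the usual one for an infinite cyclic cover \cite{Mil}. Our contribution is to observe that the twisted group can be found by hand, and that the whole theorem, non-vanishing included, follows from it formally. This reverses the order of \cite{CPZ}, where twisted non-vanishing is deduced from the untwisted statement.
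\end{rmk}

In Remark~\ref{rmk_exponent} we also lower the nilpotence exponent $b+1$ of \cite{CPPZ} to $\lceil b/2\rceil$. The second result of \cite{CPPZ}, which gives examples of classes that are not $U$--cyclic, is not reproved here.

\section{Proofs}

\subsection{The Floer complex}\label{sec_complex}

Everything in this subsection is due to Kronheimer and Mrowka. We recall from \cite[Sections 33 and 35.1]{KM} the form that the reducible Floer complex takes for a suitable balanced perturbation; they call it a \emph{coupled Morse complex}.

The reducible solutions modulo gauge form a torus $\TT$ with fundamental group $\pi=H^1(Y;\ZZ)\cong\ZZ^b$. It parametrizes a family of complex-linear self-adjoint Dirac operators $D_x$, each with discrete spectrum unbounded in both directions. The spectral flow around a loop $t\in\pi$ is $\SF(t)=\pm\frac12\langle t\cup c_1(\frs),[Y]\rangle$, the sign being a convention. Thus $\SF(\pi)=N\ZZ$.

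Choose a Morse function $f$ on $\TT$ with Morse--Smale gradient, and perturb the family generically. In particular $D_p$ has simple spectrum at each critical point $p$. The Floer complex $C$ is the free abelian group on the pairs $(p,\lambda)$, where $p$ is a critical point and $\lambda$ is an eigenvalue of $D_p$. A \emph{trajectory} from $(p,\lambda)$ to $(q,\mu)$ consists of a downward gradient line $\gamma$ from $p$ to $q$, possibly constant, and a non-zero solution, up to complex scale, of the linear equation
\begin{equation}\label{eqn_dirac}
\nabla_s\varphi+D_{\gamma(s)}\varphi=0
\end{equation}
with exponential rates $e^{-\lambda s}$ as $s\to-\infty$ and $e^{-\mu s}$ as $s\to+\infty$. The differential $\partial$ counts trajectories in one-dimensional moduli spaces, modulo translation. The chain map $U$ counts trajectories in two-dimensional moduli spaces for which $\varphi(0)$ lies in a generic complex hyperplane, depending on $\gamma(0)$.

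Now lift the generators and trajectories to the universal cover $\RR^b$ of $\TT$. The identities $\partial^2=0$ and $\partial U=U\partial$ hold separately for each homotopy class of paths, so we get a complex $\wC$ with a chain map $U$. The deck group $\pi$ permutes the generators freely and commutes with $\partial$ and $U$, and the quotient complex is $C$.

Over $\RR^b$ the eigenvalues, with multiplicity, can be listed as continuous functions $\cdots\le\lambda_i(x)\le\lambda_{i+1}(x)\le\cdots$ indexed by $i\in\ZZ$. By the definition of spectral flow, $\lambda_i(tx)=\lambda_{i+\SF(t)}(x)$. We write $(p,i)$ for the generator $(p,\lambda_i(p))$ of $\wC$, and call $i$ its \emph{level}. Then
\begin{equation}\label{eqn_deck}
t\,(p,i)=(tp,\,i-\SF(t)).
\end{equation}
In this notation the index theory of \eqref{eqn_dirac} reads as follows.
\begin{itemize}
\item The trajectories from $(p,i)$ to $(q,j)$ form a manifold of dimension $\gr(p,i)-\gr(q,j)$, where $\gr(p,i)=\ind p+2i$ and $\ind$ is the Morse index. It is oriented by the Morse-theoretic orientation for $\gamma$ and the complex orientation for $\varphi$.
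\item For a fixed $\gamma$, the trajectories from $(p,i')$ to $(q,j')$, for all $i'\le i$ and $j'\ge j$, together form a projective space $\PP_\gamma(i,j)$. It is the projectivized kernel of \eqref{eqn_dirac} on a weighted Sobolev space, on which the operator is Fredholm of complex index $i-j+1$.
\end{itemize}

Let $(K,d)$ be the ordinary Morse complex of $f$, lifted to $\RR^b$. It is the cellular complex of the lifted handle decomposition, so it computes $H_*(\RR^b;\ZZ)$. As a group, $\wC$ is a direct sum of copies of $K$, one at each level, and we extend the notation $(x,i)$ linearly to $x\in K$. We need only the leading terms of $\partial$ and $U$, and we include their derivation.

\begin{lem}\label{lem_leading}\leavevmode
\begin{enumerate}
\item[(a)] For $x\in K$, we have $\partial(x,i)=(dx,i)+(\text{terms of level}>i)$.
\item[(b)] If $\ind p=0$, then $U(p,i)=(p,i-1)$.
\end{enumerate}
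\end{lem}

\begin{proof}
(a) If $(q,j)$ occurs in $\partial(p,i)$, then $2(j-i)+1=\ind p-\ind q\ge0$, so $j\ge i$. Suppose that $j=i$, so that $\ind p-\ind q=1$, and let $\gamma$ be a gradient line from $p$ to $q$. The space $\PP_\gamma(i,i)$ is non-empty, because the Fredholm index is $1$. The moduli spaces from $(p,i')$ to $(q,j')$ with $i'<j'$ have negative dimension, so every point of $\PP_\gamma(i,i)$ is a trajectory from $(p,i)$ to $(q,i)$. These are isolated modulo translation. Hence $\PP_\gamma(i,i)$ is one point with its complex orientation, and it is counted with the sign of $\gamma$.

(b) The only gradient line leaving $p$ is constant, so only $(p,i-1)$ can occur. The moduli space is the projective line spanned by the two eigenvectors, with those two points removed. A generic hyperplane meets it once, positively.
\end{proof}

\subsection{Existence of $U$--cyclic elements}

By definition, $\HMbar_*(Y,\frs,c_b;R)$ is the homology of $C\otimes R$. Since $C$ has infinite rank, there are two possible conventions for cohomology. Arbitrary cochains give the homology of $\Hom(C,R)$. Finitely supported cochains give $\HMbar_*(-Y,\frs,c_b;R)$, as in \cite[Section 2.2]{CPPZ}. As $Y$ is arbitrary, we cover all cases by treating $C\otimes R$ and $\Hom(C,R)$.

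\begin{proof}[Proof of Theorem~\ref{thm_main}]
There are two steps.

\smallskip
\emph{Step 1. The universal cover.} We claim that
\begin{equation}\label{eqn_cover}
H(\wC)\cong\ZZ[U,U^{-1}],\quad\text{with $t\in\pi$ acting as }U^{\SF(t)}.
\end{equation}

A chain of grading $n$ has no terms of level above $n/2$. So Lemma~\ref{lem_leading}(a) gives $\partial(x,i)=(dx,i)$ exactly whenever $x$ has Morse degree $0$ or $1$. Fix a critical point $o\in\RR^b$ of index $0$. The generators $(o,i)$ then span a subcomplex $A\subset\wC$ with zero differential.

The complex $K/\ZZ o$ is acyclic because $\RR^b$ is contractible, and it follows that $\wC/A$ is acyclic. Indeed, let $z$ be a non-zero cycle of grading $n$ in $\wC/A$, and let $(x,i)$ be its part of lowest level. By Lemma~\ref{lem_leading}(a), $x$ is a cycle in $K/\ZZ o$, so $x=dy$ there. The cycle $z-\partial(y,i)$ has only terms of level above $i$. Levels are bounded by $n/2$, so finitely many repetitions reduce $z$ to zero.

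Thus the classes $e_i=[(o,i)]$ form a basis of $H(\wC)$, and $Ue_i=e_{i-1}$ by Lemma~\ref{lem_leading}(b). Given $t\in\pi$, choose a $1$--chain $y\in K$ with $dy=to-o$. Then $(to,i)-(o,i)=\partial(y,i)$ for all $i$, and \eqref{eqn_deck} gives $te_i=e_{i-\SF(t)}$. This proves \eqref{eqn_cover}.

\smallskip
\emph{Step 2. Descent to the torus.} Since $\SF(\pi)=N\ZZ$, there is a basis $t_1,\dots,t_b$ of $\pi$ with $\SF(t_1)=N$ and $\SF(t_k)=0$ for $k\ge2$. Put
\[
C_0=\wC,\qquad C_k=C_{k-1}/(t_k-1)C_{k-1}\quad(1\le k\le b).
\]
Then $C_k$ is the free abelian group on the $\langle t_1,\dots,t_k\rangle$--orbits of generators of $\wC$, and $C_b=C$. The infinite cyclic group $\langle t_k\rangle$ acts freely on the basis of $C_{k-1}$, so we have short exact sequences of complexes
\begin{equation}\label{eqn_ses}
0\longrightarrow C_{k-1}\xrightarrow{\ t_k-1\ }C_{k-1}\longrightarrow C_k\longrightarrow0,
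\end{equation}
compatible with $U$ and $\pi$. By \eqref{eqn_cover}, $t_1-1$ acts on $H(C_0)$ as the injective map $U^N-1$. Therefore
\[
H(C_1)\cong\ZZ[U]/(U^N-1).
\]
This is a free abelian group of rank $N$ on which $U^N,t_1,\dots,t_b$ all act as the identity.

Let $M_k$ denote the homology of $C_k\otimes R$ or, in the cohomological case, of $\Hom(C_k,R)$. We prove the following for $1\le k\le b$, by induction:
\begin{equation}\label{eqn_claim}
M_k\neq0,\text{ and }U^N-1,\ t_1-1,\dots,t_b-1\text{ are nilpotent on }M_k.
\end{equation}
For $k=1$, the universal coefficient theorem identifies $M_1$ naturally with $H(C_1)\otimes R$ or $\Hom(H(C_1),R)$. So $M_1\cong R^N$, and all the listed operators vanish on it.

Let $k\ge2$. The groups in \eqref{eqn_ses} are free, so the sequence stays exact after we apply either functor. In both cases we obtain an exact sequence
\[
M_{k-1}\xrightarrow{\ t_k-1\ }M_{k-1}\longrightarrow M_k\longrightarrow M_{k-1}\xrightarrow{\ t_k-1\ }M_{k-1},
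\]
compatible with $U$ and $\pi$. If $M_k$ were zero, then $t_k-1$ would be both invertible and nilpotent on $M_{k-1}\neq0$, which is impossible. If $P$ is one of the listed operators and $P^m=0$ on $M_{k-1}$, then $P^m$ maps $M_k$ into the image of $M_{k-1}$, so $P^{2m}=0$ on $M_k$. This proves \eqref{eqn_claim}.

For $k=b$ we learn that $U^N-1$ is a nilpotent endomorphism of the non-zero group $M_b=M$. Its kernel is therefore non-zero.
\end{proof}

\begin{rmk}\label{rmk_exponent}
Taking the last $b-1$ quotients all at once shows that
\[
(U^N-1)^{\lceil b/2\rceil}M=0 .
\]
By \eqref{eqn_ses}, the iterated mapping cone $C_1\otimes\Lambda^*(\ZZ^{b-1})$ of the commuting maps $t_2-1,\dots,t_b-1$ maps to $C$ by a $U$--equivariant quasi-isomorphism. Both complexes are free over $\ZZ$, so the cone also computes $M$. Filter it by exterior degree $j=0,\dots,b-1$. The $j$th subquotient is a sum of copies of $C_1$, shifted in grading by $j$. Its homology or cohomology with coefficients in $R$ is killed by $U^N-1$ and lies in gradings of the parity of $j$. Hence the even and odd parts of $M$ each have a filtration with at most $\lceil b/2\rceil$ non-zero quotients, all killed by $U^N-1$, and the bound follows.

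In particular $U^N$ is the identity when $b\le2$. When $b=3$, the non-cyclic classes of \cite[Theorem 4]{CPPZ} show that the exponent $2$ cannot be lowered in general.
\end{rmk}

\begin{thebibliography}{CPPZ}

\bibitem[CPPZ]{CPPZ}
D.~Cristofaro-Gardiner, D.~Pomerleano, R.~Prasad and B.~Zhang,
\emph{A note on $U$--cyclic elements in monopole Floer homology} (also titled \emph{A note on the existence of $U$--cyclic elements in periodic Floer homology}), arXiv:2110.13844.

\bibitem[CPZ]{CPZ}
D.~Cristofaro-Gardiner, R.~Prasad and B.~Zhang,
\emph{Periodic Floer homology and the smooth closing lemma for area-preserving surface diffeomorphisms}, arXiv:2110.02925.

\bibitem[EH]{EH}
O.~Edtmair and M.~Hutchings,
\emph{PFH spectral invariants and $C^\infty$ closing lemmas}, arXiv:2110.02463.

\bibitem[KM]{KM}
P.~Kronheimer and T.~Mrowka,
\emph{Monopoles and three-manifolds}, New Mathematical Monographs 10, Cambridge University Press, 2007.

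\bibitem[KLT]{KLT}
\c{C}.~Kutluhan, Y.-J.~Lee and C.~H.~Taubes,
\emph{$\mathrm{HF}=\mathrm{HM}$, I--V}, Geom. Topol. \textbf{24} (2020).

\bibitem[LT]{LT}
Y.-J.~Lee and C.~H.~Taubes,
\emph{Periodic Floer homology and Seiberg--Witten--Floer cohomology}, J. Symplectic Geom. \textbf{10} (2012), 81--164.

\bibitem[LME]{LME}
F.~Lin and M.~Miller Eismeier,
\emph{Monopoles, twisted integral homology, and Hirsch algebras}, Geom. Topol. \textbf{28} (2024), 3697--3778.

\bibitem[Mil]{Mil}
J.~Milnor,
\emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds (Michigan State University, 1967), Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[OS1]{OS1}
P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem[OS2]{OS2}
P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004), 1--34.

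\end{thebibliography}

\end{document}
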